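\documentclass[12pt]{amsart}
\usepackage{a4wide,amscd,amssymb}

\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Hom{Hom}
\def\id{\mathrm{id}}
\def\Rep{\mathrm{Rep}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cI{\mathcal{I}}
\def\cL{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Algebraic $K$-theory and $KK$-theory]{A short proof of Kandelaki's
theorem on algebraic $K$-theory and $KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{19K35, 19D99, 46L80}
\keywords{Algebraic $K$-theory, Fredholm modules, $KK$-theory, Eilenberg swindle}

\begin{abstract}
A short proof is given of Kandelaki's theorem that the nonconnective algebraic
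$K$-groups of the category of Fredholm $(A,B)$-modules agree with its
topological $K$-groups and, up to a shift, with Kasparov's groups. The proof
covers all degrees, real and complex algebras, and actions of a compact
metrizable group. The algebra $A$ stays fixed, and both isomorphisms come from
repeating a module infinitely often.
\end{abstract}

\maketitle

\section*{Introduction}

Kasparov's groups are defined by homotopies of operators, whereas algebraic
$K$-theory ignores topology altogether. Kandelaki \cite{kan06} showed that the
second theory nevertheless computes the first. For a separable $C^*$-algebra $A$
and a $\sigma$-unital $C^*$-algebra $B$, real or complex and acted on by a compact
metrizable group, the category $\Rep(A,B)$ of Fredholm modules satisfies
$$
\mathbb K^a_n(\Rep(A,B))\simeq\mathbb K^t_n(\Rep(A,B))\simeq KK_{n-1}(A,B),
\qquad n\in\mathbb Z.
$$
The purpose of this paper is to give a short proof of this theorem in its full
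generality.

The original proof shows that the three terms are stable cohomology theories in
the variable $A$, and then compares them in degree zero. Excision in $A$ takes up
the largest part of it, and requires Kasparov's technical theorem, Stinespring
dilations and the stabilization theorem. To pass from degree zero to the other
degrees it quotes Higson's homotopy invariance theorem, Cuntz's Toeplitz algebra
argument for Bott periodicity, and the long exact sequences of $KK$-theory.

Each of the two isomorphisms has a history of its own. The second is a form of
Paschke duality \cite{pas}. It was studied for $\Rep(A,B)$ in \cite{kan00,kan04}.
Versions with a single dual algebra, built from an absorbing representation, are
due among others to Roe \cite{roe} in the real and graded case and to Thomsen
\cite{tho} in the equivariant case. The first isomorphism is related to Karoubi's
conjecture \cite{kar79} that the algebraic and topological $K$-groups of a stable
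$C^*$-algebra coincide. Suslin and Wodzicki \cite{sw} proved this conjecture,
building on work of Karoubi and Higson \cite{hig}; for real algebras see
\cite{kw}. Corti\~nas and Phillips \cite{cp} extended it to properly infinite
algebras by factoring a corner embedding through the stabilization.

Our approach is to keep $A$ fixed and to exploit the infinite repetition
$x^\infty=x\oplus x\oplus\cdots$ of an object $x$. Write $D_x$ for the
endomorphism algebra of $x$. The embedding $D_x\to D_{x^\infty}$ factors through
$D_x\otimes\cK$, which reduces the first isomorphism to the case of stable
algebras. That case is then derived from excision in about a page, over both
fields at once and with no periodicity argument. For the second isomorphism,
infinite repetition kills degenerate cycles and takes the place of absorbing
representations. One argument then covers all degrees. Thus we quote neither
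Karoubi's conjecture nor a duality theorem, nor any of the six results listed
above.

Several of the devices are borrowed. The factorization through $D_x\otimes\cK$ is
a variant of \cite[Proposition 2.2]{cp}. The dyadic argument in
Lemma~\ref{dyadic} goes back to Cuntz, Meyer and Rosenberg
\cite[Lemma 3.26]{cmr}; see also \cite[Lemma 7.2.1]{ac}. Shifting degrees by cones
and Calkin algebras is classical \cite{kar79,hig}, and Clifford algebras are used
for Paschke duality in \cite{roe}. All these steps are proved below. Our
contribution is the route to the theorem, together with the treatment of the
second isomorphism by infinite repetition.

\section{The theorem and the plan of its proof}

All $C^*$-algebras are over a fixed field $k$, which is $\mathbb R$ or
$\mathbb C$, and $\otimes$ is the spatial tensor product. Homomorphisms are
$*$-homomorphisms and need not be unital. We write $\cK$ and $\cB$ for the compact
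and the bounded operators on $\ell^2$. We fix a rank one projection $p\in\cK$ and
define $\iota_D:D\to D\otimes\cK$ by $d\mapsto d\otimes p$. For an isometry $v$ we
put $\Ad(v)(d)=vdv^*$.

\subsection{On the category $\Rep(A,B)$}

Let $G$ be a compact second countable group. Let $A$ and $B$ be trivially graded
$G$-$C^*$-algebras, with $A$ separable and $B$ $\sigma$-unital. A \emph{pair}
$x=(E,\phi)$ over $B$ consists of a countably generated Hilbert $B$-module $E$ with
a compatible continuous $G$-action, and an equivariant homomorphism
$\phi:A\to\cL(E)$. A morphism $(E,\phi)\to(E',\phi')$ is a $G$-invariant
adjointable operator $T:E\to E'$ such that $T\phi(a)-\phi'(a)T$ is compact for every
$a\in A$. The endomorphisms of $x$ form a unital $C^*$-algebra $D_x$.

The objects of $\Rep(A,B)$ are the pairs $x$ equipped with a projection
$q\in D_x$. A morphism $(x,q)\to(x',q')$ is a morphism $T:x\to x'$ with $T=q'Tq$.
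We identify $x$ with $(x,1)$. This additive $C^*$-category is idempotent-complete,
because idempotents in a $C^*$-algebra are similar to projections. An equivariant
homomorphism $f:A'\to A$ gives a functor $\Rep(A,B)\to\Rep(A',B)$, which replaces
$\phi$ by $\phi f$ and leaves operators unchanged.

We write $x\cong y$ if some invariant unitary intertwines the two representations
\emph{exactly}, and $x\le y$ if $y\cong x\oplus x'$ for some pair $x'$. The relation
$\le$ is directed. Finally, we put
$$
x^\infty=(E\otimes\ell^2,\phi\otimes1),\qquad\text{so that}\qquad
x\oplus x^\infty\cong x^\infty .
$$

Let $\mathbb K^a_n$ denote the homotopy groups of the nonconnective $K$-theory
spectrum of Pedersen and Weibel \cite{pw}. Let $\mathbb K^t_n$ denote Karoubi's
topological $K$-groups \cite{kar68}, and put $KK_n=KK_G^{-n}$.

\begin{theorem}[Kandelaki]\label{main}
For $G$, $A$, $B$ as above and every $n\in\mathbb Z$ there are isomorphisms
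$$
\mathbb K^a_n(\Rep(A,B))\simeq\mathbb K^t_n(\Rep(A,B))\simeq KK_{n-1}(A,B),
$$
natural in $A$.
\end{theorem}

\textit{Outline of proof}. Section~\ref{stable} constructs a natural map from the
algebraic to the topological $K$-theory of a $C^*$-algebra, and shows that it is
bijective for stable algebras. Section~\ref{first} writes both $K$-theories of
$\Rep(A,B)$ as direct limits over the algebras $D_x$ and deduces the first
isomorphism (Theorem~\ref{algtop}). Section~\ref{second} shows that the second
isomorphism is the identity on cycles (Theorem~\ref{topkk}).

\begin{remark}
Besides the basic properties of the three theories, we quote one fact about each
of them, stated below where it is used: excision (E) for algebraic $K$-theory, the
Clifford algebra picture (C) of topological $K$-theory, and the description (O) of
$KK$-theory by operator homotopies. Facts (E) and (O) are substantial theorems.
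The original proof needs them too, the latter in the form of Kasparov's
description of $KK_{-1}$, while (C) is a form of Karoubi's definition of
$\mathbb K^t_n$.
\end{remark}

\section{On the algebraic $K$-theory of stable $C^*$-algebras}\label{stable}

For a $C^*$-algebra $D$, let $K^a_n(D)$ and $K^t_n(D)$ be its algebraic and
topological $K$-groups. They are defined through the unitization if $D$ has no
unit, and $K^a_0=K^t_0$. We use the following theorem of Suslin and Wodzicki
\cite[Corollary 10.4]{sw}.

\begin{itemize}
\item[(E)] \emph{An extension $0\to J\to D\to D/J\to0$ of $C^*$-algebras induces a
natural long exact sequence of the groups $K^a_n$, $n\in\mathbb Z$.}
\end{itemize}

Their proof uses only a factorization property of the ring $J$, which holds over
either field: if $d_1,\dots,d_m\in J$ and $h=(\sum d_i^*d_i)^{1/8}$, then
$d_i\in Jh^2$, and $h$ and $h^2$ have the same annihilators.

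Call a functor $H$ from $C^*$-algebras to abelian groups \emph{admissible} if it is
split exact and takes both corner embeddings $D\to M_2(D)$ to isomorphisms. The
functor $K^t_n$ is admissible. So is $K^a_n$, by (E) and Morita invariance for the
unitization of $D$. We write $f_*$ for $H(f)$.

\begin{lemma}\label{formal}
Let $H$ be admissible.
\begin{enumerate}
\item If $f,g:D\to D'$ have orthogonal ranges, then $(f+g)_*=f_*+g_*$.
\item If $v$ is an isometry in a unital $C^*$-algebra containing $D$ as an ideal,
then $\Ad(v)$ induces the identity on $H(D)$.
\item $H(D\otimes\cB)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $f+g$ factors through the diagonal $D\to D\oplus D$, and
$H(D\oplus D)=H(D)\oplus H(D)$ by split exactness.

(2) The endomorphism $\Ad(\mathrm{diag}(v,1))$ of $M_2(D)$ fixes the lower corner,
so it induces the identity. On the upper corner it is $\Ad(v)$.

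(3) Choose isometries $s_0,s_1,\ldots\in\cB$ with $\sum s_js_j^*=1$ strongly. Put
$\sigma(T)=\sum s_jTs_j^*$ and $v=\sum s_{j+1}s_j^*$. Then $\sigma$ is the orthogonal
sum of $\Ad(s_0)$ and $\Ad(v)\sigma$. By (1) and (2),
$(\id_D\otimes\sigma)_*=\id+(\id_D\otimes\sigma)_*$. Hence the identity of
$H(D\otimes\cB)$ is zero.
\end{proof}

\begin{lemma}\label{dyadic}
If $H$ is admissible and $H(\iota_D)$ is injective for every $D$, then $H$ is
homotopy invariant.
\end{lemma}

\begin{proof}
Let $P=C([0,1],D)$ and $z\in H(P)$. We must show that
$\mathrm{ev}_{0*}z=\mathrm{ev}_{1*}z$.

Let $\cI$ be the set of dyadic intervals
$[j2^{-m},(j+1)2^{-m}]\subset[0,1]$, $m\ge0$. Denote the left and right halves of
$I\in\cI$ by $I_0$ and $I_1$. Evaluation at the left endpoints, the midpoints and
the right endpoints gives three homomorphisms
$$
\lambda,\mu,\rho:P\to\ell^\infty(\cI,D).
$$
By uniform continuity they agree modulo the ideal $J=c_0(\cI,D)$. Moreover,
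$\lambda(f)\in J$ only if $f=0$. So $R=\lambda(P)+J$ is an extension of $P$ by $J$,
split by each of $\lambda,\mu,\rho$. We identify $H(J)$ with the kernel of
$H(R)\to H(P)$ and put
$$
w=\lambda_*z-\rho_*z\in H(J).
$$
Define endomorphisms $\theta_0,\theta_1$ of $\ell^\infty(\cI,D)$ by
$(\theta_ib)_I=b_{I_i}$. They preserve $J$ and satisfy
$$
\theta_0\lambda=\lambda,\qquad\theta_0\rho=\mu=\theta_1\lambda,\qquad
\theta_1\rho=\rho .
$$
Thus they preserve $R$, and
\begin{equation}\label{telescope}
\theta_{0*}w+\theta_{1*}w=(\lambda_*z-\mu_*z)+(\mu_*z-\rho_*z)=w .
\end{equation}

Identify $\ell^2$ with $\ell^2(\cI)$ so that $p$ projects onto the basis vector of
the interval $[0,1]$. Let $\Delta:J\to D\otimes\cK$ be the diagonal embedding, let
$\varepsilon:R\to D$ be the coordinate at $[0,1]$, and let $v_i\in\cB$ be the
isometry induced by $I\mapsto I_i$. Every interval other than $[0,1]$ is a half of
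exactly one interval. Hence on $J$ we have an orthogonal sum
$$
\Delta=\iota_D\varepsilon+\Ad(1\otimes v_0)\Delta\theta_0
+\Ad(1\otimes v_1)\Delta\theta_1 .
$$
Lemma~\ref{formal} and \eqref{telescope} give
$\Delta_*w=\iota_{D*}\varepsilon_*w+\Delta_*w$. Therefore
$0=\varepsilon_*w=\mathrm{ev}_{0*}z-\mathrm{ev}_{1*}z$.
\end{proof}

\begin{proposition}\label{comparison}
For every $n\in\mathbb Z$ there is a natural homomorphism
$c:K^a_n(D)\to K^t_n(D)$ which is bijective whenever $D$ has the form
$D'\otimes\cK$.
\end{proposition}

\begin{proof}
Put $L_n(D)=K^a_n(D\otimes\cK)$. Since tensoring with $\cK$ is exact, the functors
$L_n$ are admissible and have long exact sequences. The two maps
$$
\iota_D\otimes\id_{\cK},\ \iota_{D\otimes\cK}:\
D\otimes\cK\to D\otimes\cK\otimes\cK
$$
are conjugations by isometries $\ell^2\to\ell^2\otimes\ell^2$. Identifying these
Hilbert spaces and applying Lemma~\ref{formal}(2), we see that both maps induce
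isomorphisms on $K^a_n$. In particular $L_n(\iota_D)$ is bijective, so $L_n$ is
homotopy invariant by Lemma~\ref{dyadic}.

Let $H_*$ be either $L_*$ or $K^t_*$. Consider the functorial extensions
$$
0\to SD\to C_0((0,1],D)\to D\to0,\qquad
0\to D\otimes\cK\to D\otimes\cB\to QD\to0,
$$
which define $SD$ and $QD$. The theory $H_*$ vanishes on the first middle term by
homotopy invariance, and on the second by Lemma~\ref{formal}(3). This gives natural
isomorphisms $H_{n+1}(D)\simeq H_n(SD)$ and
$H_{n-1}(D)\simeq H_{n-1}(D\otimes\cK)\simeq H_n(QD)$. Hence
$$
H_m(D)\simeq H_0(S^mD),\qquad H_{-m}(D)\simeq H_0(Q^mD),\qquad m\ge0 .
$$
As $L_0(D)=K^t_0(D\otimes\cK)\simeq K^t_0(D)$ naturally, we obtain natural
isomorphisms $L_n\simeq K^t_n$ for all $n$. Let $c$ be the composite
$$
K^a_n(D)\xrightarrow{\ \iota_{D*}\ }L_n(D)\simeq K^t_n(D).
$$
We saw above that the first arrow is bijective when $D=D'\otimes\cK$.
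\end{proof}

\section{On the isomorphism
$\mathbb K^a_n(\Rep(A,B))\simeq\mathbb K^t_n(\Rep(A,B))$}\label{first}

We first express both sides in terms of the algebras $D_x$. Let $\langle x\rangle$
be the full subcategory of $\Rep(A,B)$ on the retracts of the finite sums $x^N$.
The functor $\Hom(x,-)$ is an equivalence from $\langle x\rangle$ to the Banach
category of finitely generated projective $D_x$-modules. If $x\le y$, with isometry
$v:x\to y$, then $\Hom(y,x)\simeq vv^*D_y$. So the inclusion
$\langle x\rangle\subset\langle y\rangle$ corresponds to extension of scalars along
$\Ad(v):D_x\to D_y$.

The category $\Rep(A,B)$ is the directed union of the subcategories
$\langle x\rangle$, and both $K$-theories commute with such unions. For
$\mathbb K^a_n$ this is the standard continuity property; see \cite{sch} for
negative $n$. For $\mathbb K^t_n$ it holds because each of Karoubi's generators and
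relations involves only finitely many objects. Therefore
\begin{equation}\label{limit}
\mathbb K^a_n(\Rep(A,B))=\varinjlim_xK^a_n(D_x),\qquad
\mathbb K^t_n(\Rep(A,B))=\varinjlim_xK^t_n(D_x),
\end{equation}
with transition maps $\Ad(v)_*$. The functor given by $f:A'\to A$ acts through the
inclusions $D_{(E,\phi)}\subset D_{(E,\phi f)}$. So the maps $c$ of
Proposition~\ref{comparison} induce a homomorphism between the two limits that is
natural in $A$.

\begin{theorem}\label{algtop}
The homomorphism $c:\mathbb K^a_n(\Rep(A,B))\to\mathbb K^t_n(\Rep(A,B))$ is
bijective for all $n\in\mathbb Z$.
\end{theorem}

\begin{proof}
Let $x=(E,\phi)$. For $T\in D_x$ and $\kappa\in\cK$, the operator $T\otimes\kappa$
on $E\otimes\ell^2$ is invariant, and
$$
[T\otimes\kappa,\phi(a)\otimes1]=[T,\phi(a)]\otimes\kappa
$$
is compact. Hence $D_x\otimes\cK\subset D_{x^\infty}$, and the embedding
$T\mapsto T\otimes p$ that belongs to $x\le x^\infty$ factors through
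$D_x\otimes\cK$. We obtain a commutative diagram whose rows compose to transition
maps of \eqref{limit}:
$$
\begin{CD}
K^a_n(D_x)@>>>K^a_n(D_x\otimes\cK)@>>>K^a_n(D_{x^\infty})\\
@VcVV @Vc V\simeq V @VcVV\\
K^t_n(D_x)@>>>K^t_n(D_x\otimes\cK)@>>>K^t_n(D_{x^\infty}).
\end{CD}
$$
The middle arrow is bijective by Proposition~\ref{comparison}. So an element of
$K^a_n(D_x)$ killed by $c$ vanishes in $K^a_n(D_{x^\infty})$, and every element of
$K^t_n(D_x)$ is mapped into $c(K^a_n(D_{x^\infty}))$. Thus $c$ is injective and
surjective in the limit.
\end{proof}

\section{On the isomorphism $\mathbb K^t_n(\Rep(A,B))\simeq KK_{n-1}(A,B)$}
\label{second}

Fix $n\in\mathbb Z$, and choose $r\ge2$ and $s\ge0$ with $s-r=n-1$. Let $\Lambda$ be
the graded Clifford algebra over $k$ on $r+s$ anticommuting odd unitaries, of which
$r$ have square $1$ and $s$ have square $-1$. The group $G$ acts trivially on
$\Lambda$. Let $e$ be one of the generators with square $1$; we also write $e$ for
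$1\otimes e$. Since $r\geq2$, a rotation joins $e$ to $-e$.

\subsection{The cycles of the two theories}

For a unital, trivially graded $C^*$-algebra $D$, let $\cF(D)$ be the space of odd
self-adjoint unitaries in $D\otimes\Lambda$. Van Daele's form \cite{vd} of Karoubi's
Clifford algebra picture is as follows; see also \cite{roe} and
\cite[Sections 1 and 2.1]{bkr}.

\begin{itemize}
\item[(C)] \emph{There is a natural isomorphism
$K^t_n(D)\simeq\varinjlim_N\pi_0\cF(M_N(D))$. The limit is taken along
$F\mapsto F\oplus e$, and addition is the block sum.}
\end{itemize}

Here a nonunital homomorphism $f$ acts by $F\mapsto f(F)+(1-f(1))\otimes e$, as one
sees by extending it unitally to $D\oplus k$. In particular the transition maps of
\eqref{limit} add a summand $e$. We have $M_N(D_x)=D_{x^N}$, and after enlarging $N$
any reordering of summands is achieved by a path of scalar rotations. So the limits
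over $N$ and over $x$ merge into one. Explicitly, the group
$$
\Gamma=\mathbb K^t_n(\Rep(A,B))
$$
consists of classes $[x,F]$ with $F\in\cF(D_x)$, added by direct sum. The
equivalence relation is generated by isomorphisms $x\cong x'$, norm continuous paths
in $\cF(D_x)$, and addition of summands $(y,e)$.

On the other side, $KK_{n-1}(A,B)=KK_G(A,B\otimes\Lambda)$ by Kasparov's definition
\cite[\S5]{kas}. A \emph{graded pair} $X=(\cE,\psi)$ is a pair over
$B\otimes\Lambda$ in which $\cE$ is graded, and $G$ and $A$ act by even maps.
Isomorphisms of graded pairs are required to be even. A \emph{Kasparov module}
$(X,F)$ is given by an odd invariant operator $F\in\cL(\cE)$ for which
$$
[F,\psi(a)],\qquad(F-F^*)\psi(a),\qquad(F^2-1)\psi(a)\qquad(a\in A)
$$
are compact. It is \emph{degenerate} if these operators vanish. An \emph{operator
homotopy} is a norm continuous path of Kasparov modules on a fixed graded pair. We
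use Kasparov's theorem \cite[\S6, Theorem 1]{kas}; see also \cite{ska}.

\begin{itemize}
\item[(O)] \emph{The group $KK_G(A,B\otimes\Lambda)$ consists of the classes of
Kasparov modules. Two modules have the same class if and only if, after degenerate
modules are added to each, they are operator homotopic up to isomorphism.}
\end{itemize}

Call a Kasparov module a \emph{cycle} if $F$ is a self-adjoint unitary. The next
lemma is the usual normalization; compare \cite[17.4 and 17.6]{bla}.

\begin{lemma}\label{normal}
Every class in $KK_G(A,B\otimes\Lambda)$ is represented by a cycle. If a cycle $Z$
has class zero, then there is a degenerate cycle $Z_0$ such that $Z\oplus Z_0$ is
operator homotopic, through cycles, to a degenerate cycle.
\end{lemma}

\begin{proof}
Let $Z=(\cE,\psi,F)$ be a Kasparov module. With $\chi(t)=\max(-1,\min(t,1))$, put
$F_1=\chi((F+F^*)/2)$ and $W=(1-F_1^2)^{1/2}$. Define
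$$
\widehat Z=\left(\cE\oplus\cE^{\mathrm{op}},\ \psi\oplus0,\
\begin{pmatrix}F_1&W\\W&-F_1\end{pmatrix}\right),
$$
where $\cE^{\mathrm{op}}$ is $\cE$ with the opposite grading. By functional
calculus, $(F_1-F)\psi(a)$ and $W\psi(a)$ are compact, and they vanish if $Z$ is
degenerate. So $\widehat Z$ is a cycle, and it is degenerate if $Z$ is. The straight
line from its operator to $F\oplus0$ is an operator homotopy, so $\widehat Z$ and $Z$
have the same class.

The construction is norm continuous in $F$ and respects direct sums and
isomorphisms. If $Z$ is already a cycle, then $\widehat Z$ is the sum of $Z$ and the
degenerate cycle $(\cE^{\mathrm{op}},0,-F)$. The second assertion follows by applying
the construction to the operator homotopy provided by (O).
\end{proof}

\subsection{Comparison of the cycles}

A pair $x=(E,\phi)$ over $B$ gives a graded pair
$x_\Lambda=(E\otimes\Lambda,\phi\otimes1)$. Since $\Lambda$ is finite-dimensional,
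$\cL(E\otimes\Lambda)=\cL(E)\otimes\Lambda$, and likewise for the compact operators.
Thus \emph{the cycles on $x_\Lambda$ are exactly the elements of $\cF(D_x)$}. The
cycle $(x_\Lambda,e)$ is degenerate. We therefore have a homomorphism
$$
\Phi:\Gamma\to KK_G(A,B\otimes\Lambda),\qquad[x,F]\mapsto[x_\Lambda,F].
$$
It is natural in $A$, because $f:A'\to A$ acts on both sides by replacing $\phi$ with
$\phi f$.

\begin{lemma}\label{absorb}
For every graded pair $X$ there is a pair $y$ over $B$ with
$X\oplus y_\Lambda\cong y_\Lambda$.
\end{lemma}

\begin{proof}
Let $X=(\cE,\psi)$, and write $\xi^{\mathrm{ev}}$ for the even part of $\xi\in\cE$.
Let $U$ be the basis of $\Lambda$ formed by the ordered products of distinct
generators. It consists of $N$ even and $N$ odd unitaries, where $N=2^{r+s-1}$. The
coefficient of $1$ is a faithful trace $\tau$ on $\Lambda$, which vanishes on odd
elements, and $t=\sum_{u\in U}\tau(tu^*)u$ for all $t\in\Lambda$.

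Let $E$ be the even part of $\cE$, with the $B$-valued inner product
$(\id\otimes\tau)\langle\cdot,\cdot\rangle$. Its norm is equivalent to the original
one because $\Lambda$ is finite-dimensional. If the $\xi_j$ generate $\cE$, then the
$(\xi_ju)^{\mathrm{ev}}$ generate $E$. So $x=(E,\psi|_E)$ is a pair over $B$.

The multiplication map $m:E\otimes\Lambda\to\cE$, $\eta\otimes t\mapsto\eta t$, is
even and invariant, and it intertwines the representations. The above expansion of
$t$ shows that it has the adjoint
$$
m^*\xi=\sum_{u\in U}(\xi u^*)^{\mathrm{ev}}\otimes u .
$$
For homogeneous $\xi$, only the $N$ elements $u$ of the same parity as $\xi$
contribute, so $mm^*\xi=N\xi$. Thus $N^{-1/2}m^*$ is an adjointable isometry, and
$x_\Lambda\cong X\oplus Y$ for some graded pair $Y$. For $y=x^\infty$ we get
$y_\Lambda\cong X^\infty\oplus Y^\infty\cong X\oplus y_\Lambda$.
\end{proof}

\begin{theorem}\label{topkk}
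The homomorphism $\Phi:\mathbb K^t_n(\Rep(A,B))\to KK_{n-1}(A,B)$ is bijective.
\end{theorem}

\begin{proof}
(1) \emph{$\Phi$ is surjective.} Represent a class by a cycle $(X,F)$, and take $y$
as in Lemma~\ref{absorb}. Adding the degenerate cycle $(y_\Lambda,e)$ does not change
the class, and the sum is isomorphic to a cycle on $y_\Lambda$.

(2) \emph{If $(x_\Lambda,F)$ is degenerate, then $[x,F]=0$ in $\Gamma$.} Since $F$
commutes exactly with the representation, $F^\infty=F\oplus F\oplus\cdots$ belongs to
$\cF(D_{x^\infty})$. The isomorphism $x\oplus x^\infty\cong x^\infty$ gives
$[x,F]+[x^\infty,F^\infty]=[x^\infty,F^\infty]$, and $\Gamma$ is a group.

(3) \emph{$\Phi$ is injective.} Suppose that $\Phi[x,F]=0$. By Lemma~\ref{normal}
there is a degenerate cycle $Z_0$ such that $(x_\Lambda,F)\oplus Z_0$ is operator
homotopic through cycles to a degenerate cycle. Add a constant summand
$(y_\Lambda,e)$ to this homotopy, with $y$ given by Lemma~\ref{absorb} for the graded
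pair of $Z_0$. We may then assume that $Z_0=(y_\Lambda,F_0)$. The homotopy becomes a
path in $\cF(D_{x\oplus y})$ from $F\oplus F_0$ to a degenerate $F'$. Hence
$$
[x,F]+[y,F_0]=[x\oplus y,F']\quad\text{in }\Gamma .
$$
By (2), both $[y,F_0]$ and $[x\oplus y,F']$ vanish. So $[x,F]=0$.
\end{proof}

Theorems~\ref{algtop} and~\ref{topkk} together prove Theorem~\ref{main}.

\end{document}
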